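\documentclass[aps,pra,reprint,10pt,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Extensive threshold for the unbroken phase of an interacting $\mathcal{RT}$-symmetric spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotation-time ($\mathcal{RT}$)-symmetric $XY$ chain has a real spectrum above a field obtained by continuing the Hermitian factorization surface to imaginary anisotropy $i\gamma$. The same rule has been proposed for interacting models. We prove that in the nearest-neighbor $iXYZ$ chain it fails for every nonzero $zz$ coupling $\Delta$, and we derive the law that replaces it. For almost all $(\gamma,\Delta)$, the field above which the spectrum of $N$ spins stays real is $w(\Delta)N/2+O(1)$, where $w(\Delta)$ is the bandwidth per site of the $XXZ$ chain. Below this threshold, every field interval of a certain $N$-independent length contains a window of complex eigenvalues. Neither coupling has to be small. We also give six-spin counterexamples with short- and long-range interactions that can be checked by hand.
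\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian Hamiltonian with an antilinear symmetry can have a completely real spectrum \cite{Bender}. The parameters for which this happens form its unbroken phase. Zhang and Song found this phase for the rotation-time ($\mathcal{RT}$)-symmetric $XY$ chain with imaginary anisotropy $i\gamma$ \cite{Song}. That model and its free-fermion relatives continue to be studied \cite{Batchelor,Meden,Hauke}. Much less is known once the fermions interact.

On the other hand, Hermitian spin chains have factorization surfaces, on which a ground state is a product state \cite{Kurmann}. Lakkaraju and Sen(De) observed that the substitution $\gamma\to i\gamma$ turns this surface into the boundary of the unbroken phase of the $XY$ chain with uniform and alternating fields \cite{LS}. Supported by numerics on small chains, they proposed that the rule holds for interacting models too. For the $iXYZ$ chain with $zz$ coupling $\Delta$, it predicts a real spectrum at all fields
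\begin{equation}
\lambda\ge\lambda^s=\sqrt{(1+\Delta)^2+\gamma^2}.
\label{eq:rule}
\end{equation}
The prediction was later used to locate exceptional points from quench dynamics \cite{Agarwal}. To our knowledge, it has been neither proved nor refuted for an interacting model.

In this work, we show that the prediction is false for every $\Delta\neq0$ and determine the true threshold. Let $\lambda^*_N$ be the supremum of the fields at which a ring of $N$ spins has a nonreal eigenvalue. For even $N$ and almost all $(\gamma,\Delta)$, we prove that
\begin{equation}
\lambda^*_N=\tfrac12 w(\Delta)\,N+O(1),
\label{eq:main}
\end{equation}
where $w(\Delta)>0$ is the bandwidth per site of the Hermitian $XXZ$ chain. No surface independent of $N$ can therefore replace Eq.~(\ref{eq:rule}). Moreover, windows of complex eigenvalues recur with bounded spacing all the way up to $\lambda^*_N$.

The mechanism is the collision of levels of opposite Krein signature, which is familiar from Hamiltonian stability theory \cite{MacKay} and from $\mathcal{PT}$-symmetric perturbation theory \cite{Caliceti}. Applying it here raises two problems. (1) The colliding levels must be coupled, although their coupling arises only at high order in $\Delta$. We prove that it is nonzero using the Bethe ansatz and total positivity. (2) The resulting instability must be followed from infinitesimal to finite $\gamma$, uniformly in $N$. We show by an analyticity argument that it can neither terminate nor drift far.

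The paper is organized as follows. Section~\ref{sec:model} introduces the model and its resonant fields. Sections~\ref{sec:bethe} and \ref{sec:finite} solve problems (1) and (2). The main theorems follow in Sec.~\ref{sec:main}. Section~\ref{sec:six} treats six spins with short- and long-range interactions, and Sec.~\ref{sec:conclusion} concludes.

\section{Pseudo-Hermitian $iXYZ$ model}
\label{sec:model}

Consider a periodic chain with an even number $N\ge6$ of spins and the Hamiltonian of Ref.~\cite{LS},
\begin{align}
\sum_{j=1}^N\Big[&\frac{1+i\gamma}{4}\sigma^x_j\sigma^x_{j+1}+\frac{1-i\gamma}{4}\sigma^y_j\sigma^y_{j+1}\nonumber\\
&+\frac{\Delta}{4}\sigma^z_j\sigma^z_{j+1}+\frac{\lambda}{2}\sigma^z_j\Big],
\end{align}
with real $\gamma,\Delta,\lambda$. Put $\mathbf S=\boldsymbol\sigma/2$, $n_j=S^z_j+\frac12$ and $\hat n=\sum_jn_j$. Up to a real constant, the Hamiltonian is
\begin{equation}
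H=H_0+\lambda\hat n+i\gamma(P+P^\dagger),
\end{equation}
where $P=\frac12\sum_jS^+_jS^+_{j+1}$ and
\begin{equation*}
H_0=\sum_j\big[S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta(S^z_jS^z_{j+1}-\tfrac14)\big].
\end{equation*}
We call a field \emph{broken} if $H$ has a nonreal eigenvalue there. The set of broken fields is open, and it does not depend on the sign of $\gamma$.

$H$ conserves the parity of $\hat n$. With $\Theta=(-1)^{\lfloor\hat n/2\rfloor}$, the matrix $\Theta H$ is Hermitian. Consequently, an eigenvector $\psi$ with a nonreal eigenvalue satisfies $\langle\psi,\Theta\psi\rangle=0$.

Throughout, $C$ and $O(1)$ denote bounds that may change from line to line. They may depend on $\Delta$ and on an upper bound $\Gamma$ for $|\gamma|$, but never on $N$ or on the particle number.

\subsection{Energy bands of the Hermitian part}

Let $E^+_n$ and $E^-_n$ be the highest and lowest eigenvalues of $H_0$ in the sector $\hat n=n$. Let $W$ be the width of the full spectrum of $H_0$. Rotating every second spin by $\pi$ about the $z$ axis sends $H_0(\Delta)\to-H_0(-\Delta)$ and $P\to-P$. Hence the bandwidth per site is
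\begin{equation}
w(\Delta)=\lim_{N\to\infty}W/N=-e_0(\Delta)-e_0(-\Delta),
\end{equation}
where $e_0$ is the known ground-state energy per site of the $XXZ$ chain \cite{Yang}. For example, $w(0)=2/\pi$ and $w(1)=\ln2$.

\begin{lemma}\label{lem:bands}
(i) $|E^\pm_{n+1}-E^\pm_n|\le C$.
(ii) $E^+_n-E^-_n\ge n$ for $n\le N/2$.
(iii) Both $W$ and $E^+_{N/2}-E^-_{N/2}$ equal $wN+O(1)$.
\end{lemma}

\begin{proof}
(i) Let $\psi$ be a unit eigenvector of $H_0$ with $n\geq1$ particles and energy $\varepsilon$. Then $\sum_j\|S^-_j\psi\|^2=n$, and
\begin{equation*}
\sum_j\langle S^-_j\psi,(H_0-\varepsilon)S^-_j\psi\rangle=\sum_j\langle\psi,S^+_j[H_0,S^-_j]\psi\rangle .
\end{equation*}
Each operator on the right acts on three sites, conserves $\hat n$, and vanishes when those sites are empty. The sum is thus at most $Cn$ in modulus. This gives $E^-_{n-1}\le E^-_n+C$ and $E^+_{n-1}\ge E^+_n-C$. The spin-flip symmetry $E^\pm_n=E^\pm_{N-n}$ gives the reverse bounds.

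(ii) Put $n$ disjoint bonds in the state $(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$, with all other spins down. The two signs give mean energies that differ by $n$.

(iii) Cutting a bond shifts the extreme eigenvalues by $O(1)$. For open chains these eigenvalues are therefore additive in the length up to $O(1)$, and hence linear up to $O(1)$. Now take an extremal eigenvector of an open half chain, with definite particle number, and place its spin-flipped copy on the other half. The product has $n=N/2$ and is extremal up to $O(1)$.
\end{proof}

\subsection{Resonant fields}

Let $\phi$ and $\chi$ be eigenvectors of $H_0$ with $n$ and $n+2$ particles and energies $\varepsilon$ and $\varepsilon'$. At $\gamma=0$ their levels cross at
\begin{equation}
\lambda_0=(\varepsilon-\varepsilon')/2 .
\end{equation}
We call the pair, and the field $\lambda_0$, \emph{resonant} if $\langle\chi,P\phi\rangle\ne0$.

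\begin{lemma}\label{lem:seed}
A resonant field is broken for all sufficiently small $\gamma\neq0$. The nonreal eigenvalues emerge from the crossing, within the parity block of $n$.
\end{lemma}

\begin{proof}
Let $E$ be the energy at the crossing, and let $\Pi$ project on its full eigenspace in that block. By degenerate perturbation theory \cite{Kato}, $E$ splits into $E+i\gamma\nu+o(\gamma)$. Here $\nu$ runs over the eigenvalues of $\Pi(P+P^\dagger)\Pi$, which is Hermitian and nonzero.
\end{proof}

At $\Delta=0$, $P$ creates two free fermions with opposite momenta, so resonances require $|\lambda_0|\le1$. With interactions, the new pair can exchange energy with all the particles already present.

\section{Resonances of the interacting chain at large fields}
\label{sec:bethe}

\subsection{Determinant for the pair amplitude}

We use the algebraic Bethe ansatz \cite{Slavnov,KMT}, with the all-down state $|0\rangle$ as reference. Write $\Delta=\cosh\eta$, $a(v)=\sinh^N(v+\eta/2)$ and $d(v)=\sinh^N(v-\eta/2)$. A rapidity $u$ has momentum $k$ given by $e^{ik}=\sinh(u+\eta/2)/\sinh(u-\eta/2)$. Suppose that
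\begin{equation}
e^{ik_jN}=\prod_{l\ne j}\frac{\sinh(u_j-u_l+\eta)}{\sinh(u_j-u_l-\eta)} .
\label{eq:BAE}
\end{equation}
Then $\prod_j\mathsf B(u_j)|0\rangle$ and $\langle0|\prod_j\mathsf C(u_j)$, if nonzero, are right and left eigenvectors of $H_0$. Their energy is $\sum_j(\cos k_j-\Delta)$ and their momentum is $\sum_jk_j$. Here $\mathsf B$ and $\mathsf C$ are the off-diagonal entries of the monodromy matrix.

For such $u_j$ and equally many arbitrary $v_b$, Slavnov's formula \cite{Slavnov,KKMST} states that $\langle0|\prod_j\mathsf C(u_j)\prod_b\mathsf B(v_b)|0\rangle$ equals, up to sign,
\begin{equation}
\frac{\prod_jd(u_j)\;\det[\Omega_j(v_b)]}{\prod_{j<l}\sinh(u_j-u_l)\sinh(v_j-v_l)},
\label{eq:slavnov}
\end{equation}
where
\begin{align*}
\Omega_j(v)=\frac{\sinh\eta}{\sinh(u_j-v)}\Big[&a(v)\prod_{l\ne j}\sinh(u_l-v+\eta)\\
-\,&d(v)\prod_{l\ne j}\sinh(u_l-v-\eta)\Big].
\end{align*}
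Furthermore, $\mathsf B(\eta/2)$ is a nonzero multiple of a one-site raising operator times the unit translation \cite{KMT}. So $\mathsf B(\eta/2)^2$ raises two adjacent spins, up to a translation. For $\Delta=1$, the same formulas hold with $\sinh x$ replaced by $x$ and $\eta=i$.

Let $n\geq2$ be even. Let $\chi$ have the $n+2$ Bethe roots $u_j$, and let $\phi$ have the $n$ Bethe roots $v_b$ and the same total momentum. We call the roots \emph{regular} if they are finite, $a$ and $d$ are nonzero on them, the $\sinh$ of any difference of two roots is nonzero, and no factor in Eq.~(\ref{eq:BAE}) vanishes.

For regular roots, $\langle\chi,P\phi\rangle$ is a nonzero multiple of Eq.~(\ref{eq:slavnov}) with two extra arguments tending to $\eta/2$. In the first $n$ columns, we eliminate $a(v_b)/d(v_b)$ by the Bethe equations of $\phi$. In the last two, we use that $d(v)$ vanishes to order $N$ at $\eta/2$. Thus $\langle\chi,P\phi\rangle$ is a nonzero multiple of $\det\mathsf M$, where
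\begin{gather}
\mathsf M_{jb}=\frac{\Phi_{jb}(\eta)-\Phi_{jb}(-\eta)}{\sinh(u_j-v_b)},\label{eq:M}\\
\Phi_{jb}(\eta)=\prod_{l\ne j}\sinh(u_l-v_b+\eta)\prod_{c\ne b}\sinh(v_c-v_b-\eta).\nonumber
\end{gather}
The last two columns of $\mathsf M$ are $\theta(u_j)$ and $\theta'(u_j)$, with $1/\theta(u)=\sinh(u-\eta/2)\sinh(u+\eta/2)$. The matrix $\mathsf M$ has no explicit dependence on $N$.

\subsection{Scattering states at any nonzero interaction}

\begin{lemma}\label{lem:scatter}
Let $\Delta\ne0$ and let $n\ge2$ be even. Fix real $k'_1,\dots,k'_n$ and $k_1,\dots,k_{n+2}$ with $\sum k'_b=\sum k_j$ modulo $2\pi$. For all sufficiently large even $N$, there is a resonant pair whose energies $\varepsilon$ and $\varepsilon'$ lie within any prescribed distance of $\sum_b(\cos k'_b-\Delta)$ and $\sum_j(\cos k_j-\Delta)$.
\end{lemma}

\begin{proof}
The sublattice rotation reduces $\Delta=-1$ to $\Delta=1$, so assume $\Delta\neq-1$. The determinant of $\mathsf M$ is a rational function of the $e^{ik_j}$ and $e^{ik'_b}$. We first show that it does not vanish identically on the complex torus defined by momentum conservation.

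Multiply column $b$ by $\sinh(u_b-v_b)$ for each $b\le n$. Then set $v_b=u_b$ and $u_{n+1}=-u_{n+2}=u$, which conserves momentum. Column $b$ retains only its diagonal entry,
\begin{equation*}
-\sinh2\eta\,\sinh2u_b\!\!\prod_{c\le n,\,c\ne b}\!\!\sinh(u_c-u_b+\eta)\sinh(u_c-u_b-\eta).
\end{equation*}
The remaining $2\times2$ block has determinant $-2\theta(u)\theta'(u)$. For $\Delta\ne0$, all these factors are generically nonzero.

It follows that $\det\mathsf M\ne0$, with regular roots, on a dense open subset of the real momentum-conserving torus. Choose a point of this subset close to the given momenta. Near it, Eq.~(\ref{eq:BAE}) reads
\begin{equation*}
k_j=\frac{2\pi I_j}{N}+\frac1N\sum_{l\ne j}\vartheta_{jl},
\end{equation*}
with integers $I_j$ and smooth real phases $\vartheta_{jl}=-\vartheta_{lj}$. Choose the integers of both states within $O_n(1)$ of $N/2\pi$ times the target momenta, and with equal sums modulo $N$. For large $N$ the equations define a contraction. Their solutions have equal total momenta and converge to the chosen point, so $\det\mathsf M\neq0$ for large $N$.
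\end{proof}

\subsection{Band-edge states at any density}

To reach fields of order $N$, we need $n$ of order $N$. The extremal states in a sector are unique for every real $\Delta$. For the highest state this follows from the Perron--Frobenius theorem, and for the lowest from the sublattice rotation.

\begin{lemma}\label{lem:edge}
Let $n$ be even with $2\le n\le N/2-2$, and let $\Delta$ be transcendental. The highest state with $n$ particles and the lowest state with $n+2$ particles form a resonant pair.
\end{lemma}

\begin{proof}
The two states depend analytically on $\Delta\in\mathbb R$. The set where their amplitude vanishes is semialgebraic over $\mathbb Q$. Unless it is all of $\mathbb R$, it is therefore a finite set of algebraic numbers. So it suffices to treat small $\Delta\neq0$. We put $\eta=i\pi/2+\delta$ with $\delta$ imaginary, and show that $\delta^{-n}\det\mathsf M$ has a nonzero limit as $\delta\to0$.

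\emph{Step 1: the limiting matrix.} Write $n=2m$ and
\begin{equation*}
p_j=\frac{(2j-1)\pi}{N},\qquad \tanh u_{\pm j}=\pm\tan\frac{p_j}{2},
\end{equation*}
for $1\le j\le m+1$, so that $0<p_j<\pi/2$. Let $\mathcal J=\{\pm1,\dots,\pm(m+1)\}$ and $\mathcal I=\{\pm1,\dots,\pm m\}$. At $\delta=0$, the lowest state has momenta $\pi\mp p_j$ and roots $u_j$, $j\in\mathcal J$. The highest state has momenta $\pm p_b$ and roots $v_b=u_b+i\pi/2$, $b\in\mathcal I$. Both have zero total momentum.

These roots are regular, and the Bethe equations decouple at $\delta=0$. By the implicit function theorem, the roots continue analytically to small $\delta$. By continuity of the energies, the continued Bethe vectors, if nonzero, are the extremal states.

Since $\Phi_{jb}$ has $2n$ factors, it is $i\pi$-periodic in $\eta$. At fixed roots, the numerator in Eq.~(\ref{eq:M}) is therefore $2\delta\,\partial_\eta\Phi_{jb}(i\pi/2)+O(\delta^3)$. Up to a nonzero factor, column $b$ divided by $\delta$ thus tends to the vector with entries
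\begin{equation}
\begin{cases}
2/\sinh2(u_j-u_b),& j\ne b,\\[2pt]
\displaystyle\sum_{l\in\mathcal J\setminus b}\!\coth(u_l-u_b)-\sum_{l\in\mathcal I}\tanh(u_l-u_b),& j=b.
\end{cases}
\label{eq:column}
\end{equation}
Introduce $s=\tanh2\nu$ and $\kappa=1/\cosh2\nu$, with values $s_j,\kappa_j$ at $\nu=u_j$. Then $s^2+\kappa^2=1$ and $\kappa_j=\cos p_j$ for $j>0$. The last two columns tend to $2\kappa_j$ and $-4\kappa_js_j$.

\emph{Step 2: an interpolation problem.} Suppose that a nonzero row vector $(c_j)$ annihilates all the limiting columns. Define
\begin{equation*}
F(\nu)=\frac{\prod_{l\in\mathcal J}\sinh(u_l-\nu)}{\prod_{l\in\mathcal I}\cosh(u_l-\nu)}\sum_{j\in\mathcal J}\frac{c_j}{\sinh2(u_j-\nu)} .
\end{equation*}
By Eq.~(\ref{eq:column}), the first $n$ conditions say that $F'(u_b)=0$ for $b\in\mathcal I$. The last two say that $\sum_jc_j\kappa_j/(s_j-s)=O(s^{-3})$ at large $s$. We use the identities
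\begin{gather*}
\sinh2(u_j-\nu)=(s_j-s)/(\kappa_j\kappa),\\
2\cosh(u_j-\nu)\cosh(u_j+\nu)=(\kappa+\kappa_j)/(\kappa_j\kappa).
\end{gather*}
They give
\begin{equation*}
F=\frac{r(s)}{(\kappa+\kappa_{m+1})\,q(\kappa)^2},\qquad q(\kappa)=\prod_{j=1}^m(\kappa+\kappa_j),
\end{equation*}
with a nonzero polynomial $r$ of degree at most $2m-1$.

The nodes $u_b$ are symmetric about zero, so the even and odd parts of $r$ satisfy the conditions separately. Hence, for some $\sigma\in\{0,1\}$, there is a nonzero even polynomial $A(\kappa)$ of degree at most $2m-2$ with
\begin{equation}
\Big(\frac{\omega A}{q^2}\Big)'(\kappa_b)=0,\qquad \omega(\kappa)=\frac{(1-\kappa^2)^{\sigma/2}}{\kappa+\kappa_{m+1}},
\label{eq:interp}
\end{equation}
for $b=1,\dots,m$.

By partial fractions, $A/[q(\kappa)q(-\kappa)]=f(\kappa)+f(-\kappa)$, where $f$ decays at infinity and has only simple poles, at the points $-\kappa_j$. Put $\beta(\kappa)=q(-\kappa)/q(\kappa)$. Then $g(\kappa)=\beta(\kappa)f(-\kappa)$ has the form $\sum_{j=1}^m\alpha_j/(\kappa+\kappa_j)$ with $\alpha\neq0$, and
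\begin{equation*}
A/q^2=g(\kappa)+\beta(\kappa)^2g(-\kappa).
\end{equation*}
Since $\beta$ has a simple zero at each $\kappa_b$, Eq.~(\ref{eq:interp}) becomes
\begin{equation}
\sum_{j=1}^m\mathcal K(\kappa_b,\kappa_j)\alpha_j+\omega(\kappa_b)\beta'(\kappa_b)^2\alpha_b=0,
\label{eq:linear}
\end{equation}
where $\mathcal K(x,y)=-\partial_x[\omega(x)/(x+y)]$.

\emph{Step 3: total positivity.} A kernel is totally nonnegative (TN) if all its minors, with increasingly ordered arguments, are nonnegative. By the Cauchy--Binet formula, compositions of TN kernels are TN \cite{Karlin}. For $0<x<1$ and $\kappa_{m+1}<y<1$, we have
\begin{gather*}
\mathcal K(x,y)=\frac{1}{y-\kappa_{m+1}}\int_{\kappa_{m+1}}^{y}\mathcal L_\sigma(x,t)\,dt,\\
\mathcal L_\sigma(x,t)=-\partial_x\frac{(1-x^2)^{\sigma/2}}{(x+t)^2}.
\end{gather*}
The step kernel $\mathbf 1_{t<y}$ is TN, so it remains to treat $\mathcal L_\sigma$. The kernel $\mathcal L_0=\int_0^\infty z^2e^{-zx}e^{-zt}dz$ is TN.

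For $\sigma=1$, put $X=(1-x)/(1+x)$ and $T=(1-t)/(1+t)$. Then
\begin{gather*}
\mathcal L_1=-\frac{1}{\sqrt{1-x^2}}\,\partial_t\frac{1+xt}{(x+t)^2},\\
\frac{1+xt}{(x+t)^2}=\frac{(1+X)(1+T)}{2}\sum_{l\ge0}(2l+1)X^lT^l .
\end{gather*}
Up to positive factors depending on one variable each, $\mathcal L_1$ therefore equals
\begin{equation*}
\sum_{l\ge0}(2l+1)X^l\big[l\,T^{l-1}+(l+1)T^l\big].
\end{equation*}
This is the composition of two Vandermonde kernels with a nonnegative bidiagonal matrix, so it is TN. The change of variables reverses both orderings, so $\mathcal L_1$ is TN as well.

All principal minors of $[\mathcal K(\kappa_b,\kappa_j)]$ are thus nonnegative. Equation~(\ref{eq:linear}) adds a positive diagonal matrix to it, and the sum has a positive determinant. Hence $\alpha=0$, a contradiction.
\end{proof}

\section{Persistence of the broken phase at finite non-Hermiticity}
\label{sec:finite}

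Lemma~\ref{lem:seed} applies only below an $N$-dependent value of $|\gamma|$. We now remove this restriction.

\subsection{Dressing the polarized state}

A \emph{monomial} $O$ is a product, over a nonempty set $X_O$ of sites, of one operator $S^+_j$, $S^-_j$ or $n_j$ per site. We call it \emph{pure} if its factors are all $S^+$ or all $S^-$, and \emph{mixed} otherwise. For a translation-invariant operator $K=c\mathbb I+\sum_Oc_OO$, define
\begin{equation*}
\|K\|_\mu=\sum_{O:\,1\in X_O}|c_O|e^{\mu|X_O|},\qquad\|K\|'_\mu=\partial_\mu\|K\|_\mu .
\end{equation*}
Every mixed monomial satisfies $O=n_iOn_j$ for some $i,j\in X_O$. For a translation-invariant sum $R$ of mixed monomials, the Cauchy--Schwarz inequality therefore gives
\begin{equation}
|\langle\psi',R\psi\rangle|\le\|R\|_0\,\|\hat n^{1/2}\psi'\|\,\|\hat n^{1/2}\psi\| .
\label{eq:form}
\end{equation}

The next lemma removes the pure terms by a flow equation \cite{Wegner,Uhrig}. De Roeck and Sch\"utz \cite{DeRoeck} proved a closely related result for general non-self-adjoint perturbations. We include a proof because we also need analyticity and pseudo-Hermiticity.

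\begin{lemma}\label{lem:flow}
For $|\gamma|\le\Gamma$ and $\lambda\ge C$, each parity block of $H$ has the same spectrum as that of
\begin{equation}
\mathcal E+H_0+\lambda\hat n+R .
\end{equation}
The scalar $\mathcal E$ is real, $R$ is a parity-conserving sum of mixed monomials, and $\Theta R$ is Hermitian. Both $\mathcal E$ and $R$ vanish at $\gamma=0$ and extend holomorphically in $(\lambda,\gamma)$. Moreover,
\begin{equation}
\|R\|_0+\|\partial_\gamma R\|_0+\lambda\|\partial_\lambda R\|_0\le C/\lambda .
\label{eq:Rbound}
\end{equation}
\end{lemma}

\begin{proof}
Monomials with disjoint supports commute. A product of two monomials sharing $l$ sites expands into at most $2^l$ terms, each with a coefficient of modulus one. Hence, for $\mu\ge1$,
\begin{equation*}
\|[Y,K]\|_\mu\le2\|Y\|'_\mu\|K\|_\mu+2\|Y\|_\mu\|K\|'_\mu .
\end{equation*}
Allow complex parameters, and put $K(0)=H_0+i\gamma(P+P^\dagger)$. Let $k_0$ be an $N$-independent bound on $\|K(0)\|_3$ for $|\gamma|<\Gamma+2$, and take $|\lambda|>4k_0$.

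Let $K^{\rm p}$ be the pure part of $K$. Let $Y$ be the sum of pure monomials that solves $[\lambda\hat n,Y]=K^{\rm p}$. Then $\|Y\|_\mu\le\|Y\|'_\mu=\|K^{\rm p}\|_\mu/|\lambda|$. The flow
\begin{equation*}
\dot K=[Y,\lambda\hat n+K]=-K^{\rm p}+[Y,K]
\end{equation*}
preserves the spectrum of $\lambda\hat n+K$ in each parity block.

Let $\mu(0)=3$ and $\dot\mu=-4p/|\lambda|$, where $p(t)=\|K^{\rm p}(t)\|_{\mu(t)}$. As long as $\mu\geq1$, the upper right derivative of $\|K(t)\|_{\mu(t)}$ is at most
\begin{equation*}
-p+\frac{4p}{|\lambda|}\|K\|'_\mu+\dot\mu\|K\|'_\mu=-p .
\end{equation*}
Thus $\|K(t)\|_{\mu(t)}+\int_0^tp\le k_0$, which keeps $\mu\ge2$. The flow therefore exists for all times. Since $\int_0^\infty p<\infty$, it converges to an operator with no pure part.

The mixed part of $K(0)$ is $H_0$. Since $\|K\|'_1\le\|K\|_2\le k_0$, its total change $R$ obeys
\begin{equation*}
\|R\|_1\le\int_0^\infty\|[Y,K]\|_1\,dt\le4k_0^2/|\lambda| .
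\end{equation*}
The limit is holomorphic by Vitali's theorem, and Cauchy's estimates give Eq.~(\ref{eq:Rbound}).

Finally, on parity-conserving operators the map $K\mapsto\Theta K^\dagger\Theta$ preserves the constant, pure and mixed parts. For real parameters, if it fixes $K$ then it sends $Y$ to $-Y$, and so fixes $\dot K$. It fixes $K(0)$, and hence the limit.
\end{proof}

\subsection{Broken windows cannot terminate}

We need two facts about the analytic wave front set $WF_A$ \cite{Hormander}.

(H1) Let a function be bounded and holomorphic in a truncated wedge whose imaginary directions form an open convex cone. Then $WF_A$ of its boundary value contains only covectors in the dual cone (Theorem 8.4.8 of Ref.~\cite{Hormander}).

(H2) Let a real analytic function $\varphi$ attain its maximum over the support of a distribution $f$ at $z_1$, with $d\varphi(z_1)\ne0$. Then $(z_1,\pm d\varphi(z_1))\in WF_A(f)$ (Theorem 8.5.6 of Ref.~\cite{Hormander}). This is the microlocal form of Holmgren's uniqueness theorem.

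\begin{proposition}\label{prop:persist}
Fix $\Delta$ and a rational $\Gamma>0$. There are constants $L$ and $\Lambda$, independent of $N$ and $n$, with the following property. Suppose that a resonant pair has $n+2\le N/2$ and
\begin{equation*}
\varepsilon\ge E^+_n-1,\qquad\varepsilon'\le E^-_{n+2}+1,\qquad\lambda_0\ge\Lambda .
\end{equation*}
Then, for every $\gamma\in(0,\Gamma)$ that is transcendental over $\mathbb Q(\Delta)$, there is a broken field within $L+1$ of $\lambda_0$.
\end{proposition}

\begin{proof}
We work in the parity block of $n$ and in the rectangle $|\lambda-\lambda_0|\le L$, $0\le\gamma\le\Gamma$. Below we choose $L$, then a radius $\rho$, and finally $\Lambda$. The constants $C$, $C_1$ and $M$ do not depend on these choices once $\Lambda$ is large enough. Lemma~\ref{lem:bands} gives $2\lambda_0\ge n-C$, so $n+2\le C\lambda$ in the rectangle.

Define $Q=\hat n-n-1$, $Z=\operatorname{sgn}Q$, $D=|Q|-1$, and
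\begin{equation*}
G=H_0+\lambda Q-(\varepsilon+\varepsilon')/2+R .
\end{equation*}
By Lemma~\ref{lem:flow}, the spectrum of $G$ is a real shift of that of $H$ in this block. The operator $D$ vanishes on the sectors $n$ and $n+2$, and is at least $2$ on all others.

\emph{Step 1: two sectors dominate.} By Lemma~\ref{lem:bands}(i),
\begin{equation}
Z(G-R)\ge(\lambda-C)D-L-1 .
\label{eq:Z}
\end{equation}
Let $G\psi=x\psi$ with $\|\psi\|=1$ and $|x|\le\rho$. Take the inner product with $Z\psi$. Equations~(\ref{eq:form}), (\ref{eq:Rbound}) and (\ref{eq:Z}), together with $\hat n\le n+2+D$, give
\begin{equation*}
\langle\psi,D\psi\rangle\le C(L+\rho+1)/\lambda .
\end{equation*}
For large $\Lambda$, we therefore have
\begin{equation}
\langle\psi,D\psi\rangle\le1/8,\qquad\langle\psi,\hat n\psi\rangle\le C\lambda .
\label{eq:two}
\end{equation}

If $x$ is nonreal, then $\langle\psi,\Theta\psi\rangle=0$. The components $\psi_n$ and $\psi_{n+2}$ in the two sectors then each have weight at least $1/4$. Taking the inner product of the eigenvalue equation with $\psi_n$ gives $\Real x\le L+C$ and $|\Imag x|\le C$. Using $\psi_{n+2}$ gives $\Real x\ge-L-C$. So $|x|\le L+C_1$.

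We choose $\rho=L+C_1+1$. Let $\mathcal B$ be the set of points of the rectangle at which $G$ has a nonreal eigenvalue with $|x|<\rho$. This set is relatively open, and all these eigenvalues obey $|x|\le\rho-1$.

\emph{Step 2: a wedge free of real eigenvalues.} Let $z_1=(\lambda_1,\gamma_1)$ be an interior point of the rectangle. Let $x_1$ be a real eigenvalue of $G(z_1)$ with $|x_1|<\rho$. Choose the overall sign of $\Theta$ so that $\Theta Q=1$ on the sectors $n$ and $n+2$. Then $\Theta Q\ge1-2D$. By Eqs.~(\ref{eq:form}), (\ref{eq:Rbound}) and (\ref{eq:two}), every unit eigenvector for $x_1$ satisfies
\begin{equation}
\langle\psi,\Theta\,\partial_\lambda G\,\psi\rangle\ge2/3,\qquad|\langle\psi,\Theta\,\partial_\gamma G\,\psi\rangle|\le C .
\label{eq:definite}
\end{equation}

Now let $(\lambda,\gamma)$ be complex and close to $z_1$, with $\Imag\lambda>0$. Suppose that $G$ has a real eigenvalue $x$ close to $x_1$. By compactness, its unit eigenvector $\psi$ is close to one satisfying Eq.~(\ref{eq:definite}). Since $\Theta G$ is Hermitian at real parameters, expanding in $\Imag\lambda$ and $\Imag\gamma$ gives
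\begin{equation*}
0=\Imag\langle\psi,\Theta(G-x)\psi\rangle\ge\tfrac12\big(\Imag\lambda-M|\Imag\gamma|\big)
\end{equation*}
for a constant $M>0$. Hence none of the eigenvalues emerging from $x_1$ is real in the local wedge $\Imag\lambda>M|\Imag\gamma|$.

In this wedge, add those eigenvalues that lie in the upper half plane and subtract those in the lower half plane. The result is bounded and holomorphic. Its imaginary part extends continuously to real parameters as
\begin{equation*}
f(\lambda,\gamma)=\sum_{x\text{ emerging from }x_1}|\Imag x| .
\end{equation*}
Applying (H1) to the boundary value and its conjugate shows that every covector in $WF_A(f)$ obeys
\begin{equation}
|\xi_\gamma|\le M|\xi_\lambda| .
\label{eq:cone}
\end{equation}

\emph{Step 3: continuation in $\gamma$.} Choose $L=3M\Gamma$. Suppose that the closure $\overline{\mathcal B}$ misses a line $\gamma=\gamma_2$ with $0<\gamma_2\le\Gamma$. Maximize
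\begin{equation*}
\varphi=\gamma-\Gamma(\lambda-\lambda_0)^2/L^2
\end{equation*}
over the compact set $\overline{\mathcal B}\cap\{\gamma\le\gamma_2\}$. The maximum is positive by Lemma~\ref{lem:seed}. Since $\varphi\le0$ on the bottom and sides of the rectangle, it is attained at an interior point $z_1$ with $\gamma_1<\gamma_2$.

Because $\mathcal B$ is open and $\partial_\gamma\varphi=1$, we have $z_1\notin\mathcal B$. Nonreal eigenvalues at nearby points of $\mathcal B$ therefore accumulate at a real eigenvalue $x_1$ with $|x_1|\le\rho-1$. The corresponding function $f$ satisfies $z_1\in\operatorname{supp}f\subset\overline{\mathcal B}$. By (H2), $d\varphi(z_1)$ obeys Eq.~(\ref{eq:cone}). But $\partial_\gamma\varphi=1$, whereas $M|\partial_\lambda\varphi|\le2M\Gamma/L=2/3$. This is a contradiction.

So $\mathcal B$ meets a dense set of lines $\gamma=\text{const}$. Take an interval with rational endpoints that contains $[\lambda_0-L,\lambda_0+L]$ and lies within $L+1$ of $\lambda_0$. The values $\gamma\in(0,\Gamma)$ for which it contains a broken field form a dense set. By the Tarski--Seidenberg theorem \cite{BCR}, this set is semialgebraic over $\mathbb Q(\Delta)$. Its complement is therefore finite and consists of numbers algebraic over $\mathbb Q(\Delta)$.
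\end{proof}

\section{Threshold of the unbroken phase of the $iXYZ$ model}
\label{sec:main}

We can now locate the unbroken phase. Two numbers are algebraically independent if they satisfy no nonzero polynomial equation with rational coefficients. Almost every pair $(\gamma,\Delta)$ has this property.

\begin{theorem}\label{thm:main}
For real $\gamma$ and $\Delta$, there is a constant $C$ such that the following hold for all even $N$.

(a) The spectrum is real for all $\lambda\ge\frac12w(\Delta)N+C$.

(b) If $\gamma$ and $\Delta$ are algebraically independent, every interval of length $C$ in $[0,\frac12w(\Delta)N]$ contains an open interval of broken fields. In particular, Eq.~(\ref{eq:main}) holds.
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:bands} gives $w\ge1/2$. For the stated fields, Eqs.~(\ref{eq:form}) and (\ref{eq:Rbound}) therefore bound the operator norm $\|R\|$ independently of $N$. Within a parity block, the bands of $H_0+\lambda\hat n$ are separated by at least $2\lambda-W$. This exceeds $2\|R\|$ if the constant in the theorem is large enough.

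The bands then stay separated along $H_0+\lambda\hat n+\tau R$ for $0\le\tau\le1$. Let $\Pi_\tau$ be the Riesz projection of one band. The matrix $\Theta\Pi_\tau$ is Hermitian, continuous in $\tau$, and of constant rank. It is semidefinite at $\tau=0$, and hence also at $\tau=1$. Every eigenvector thus has $\langle\psi,\Theta\psi\rangle\ne0$, so every eigenvalue is real.

(b) By Lemma~\ref{lem:edge}, the fields
\begin{equation*}
\lambda_n=(E^+_n-E^-_{n+2})/2
\end{equation*}
are resonant for all even $n$ with $2\le n\le N/2-2$. By Lemma~\ref{lem:bands}, this sequence starts at $O(1)$, has steps of size $O(1)$, and ends at $wN/2+O(1)$. Apply Proposition~\ref{prop:persist}, with $\Gamma>|\gamma|$, to each $\lambda_n\ge\Lambda$. Enlarging $C$ covers the fields below $\Lambda$ and the small values of $N$.
\end{proof}

The next result also covers algebraic couplings, such as $\Delta=1/2$ and the Heisenberg point $\Delta=1$.

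\begin{theorem}\label{thm:all}
Let $\Delta\ne0$.

(a) For every open interval $I$ and all sufficiently large even $N$, some $\lambda\in I$ is broken for all sufficiently small $\gamma\ne0$.

(b) Suppose that $|\Delta|\le1$ and that $\gamma$ is transcendental over $\mathbb Q(\Delta)$. There is a constant $C$ such that each interval of length $C$ in $[0,\infty)$ contains broken fields for all sufficiently large even $N$.
\end{theorem}

\begin{proof}
(a) On the connected momentum-conserving torus, the function $\Delta+\frac12\sum_b\cos k'_b-\frac12\sum_j\cos k_j$ takes all values in $[\Delta-n-1,\Delta+n+1]$. Choose an even $n$ for which the interior of this range meets $I$. Then apply Lemmas~\ref{lem:scatter} and \ref{lem:seed}.

(b) Each bond term of $H_0$ has eigenvalues $0,0$ and $(\pm1-\Delta)/2$, the last two for one particle. For $|\Delta|\le1$, this gives
\begin{equation*}
-(1+\Delta)\hat n\le H_0\le(1-\Delta)\hat n .
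\end{equation*}
Use Lemma~\ref{lem:scatter} with all $k'_b=0$ and all $k_j=\pi$. For each even $n\geq2$ and large $N$, it gives a resonant pair within $1$ of the band edges, with $|\lambda_0-(n+1+\Delta)|\le1$. Proposition~\ref{prop:persist} applies whenever $\lambda_0\geq\Lambda$.
\end{proof}

\emph{Remark.} At $\Delta=0$, the spectrum is real for $\lambda\ge\sqrt{1+\gamma^2}$ \cite{Song}. Combined with Theorem~\ref{thm:all}(a), this shows that Eq.~(\ref{eq:rule}) guarantees a real spectrum for all even $N$ and all $\gamma$ \emph{if and only if} $\Delta=0$. An arbitrarily weak generic interaction raises the threshold from order one to approximately $N/\pi$.

\section{Explicit violations with six spins: short- and long-range interactions}
\label{sec:six}

The rule already fails for $N=6$. Let spins at distance $r=1,2,3$ be coupled with strength $J_r$ in both $H_0$ and $P$. In the two-particle sector, let $|r\rangle$ be the normalized sum of all configurations with the two up spins at distance $r$. In the four-particle sector, use the spin-flipped states. Both three-dimensional spaces are invariant under $H_0$. Up to a common constant, $H_0$ acts on each as
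\begin{equation*}
\mathsf h=\begin{pmatrix}J_2+\Delta J_1&J_1+J_3&\sqrt2J_2\\J_1+J_3&J_2+\Delta J_2&\sqrt2J_1\\\sqrt2J_2&\sqrt2J_1&\Delta J_3\end{pmatrix}.
\end{equation*}
The operator $P$ maps the first space to the second by
\begin{equation*}
\mathsf p=\begin{pmatrix}J_1+J_3/2&J_2&J_1/\sqrt2\\J_2&J_1+J_3/2&J_2/\sqrt2\\J_1/\sqrt2&J_2/\sqrt2&J_3\end{pmatrix}.
\end{equation*}

\subsection{Nearest-neighbor $iXYZ$ model}

For $J_1=1$ and $J_2=J_3=0$, the eigenvalues $x>z>y$ of $\mathsf h$ are the roots of $X^3-\Delta X^2-3X+2\Delta$. The eigenvectors are $(X^2-2,X,\sqrt2)$. Interlacing gives $z^2<2$, and $z\ne0$ when $\Delta\ne0$. Vieta's relations give
\begin{equation*}
x+y=\frac{z}{2-z^2},\qquad xy=-2\,\frac{3-z^2}{2-z^2}.
\end{equation*}
The element of $\mathsf p$ between the two outer eigenvectors is
\begin{equation}
xy(xy+3)-(x+y)^2=\frac{z^2(5-2z^2)}{(2-z^2)^2}>0 .
\end{equation}
So $\lambda_0=(x-y)/2$ is resonant. Since $xy\le-3$, we have $\lambda_0\ge\sqrt3$. For $0<\Delta<\sqrt3-1$ and small $\gamma\ne0$, this broken field lies strictly above $\lambda^s$.

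After normalization, the element is $5\Delta^2/54$ to leading order in $\Delta$. To leading order in $\gamma$ and $\Delta$, the broken window has width $5|\gamma|\Delta^2/27$. Such a window is easily missed at the resolution $0.05$ quoted in Ref.~\cite{LS}.

\subsection{Model with long-range interactions}

The long-range Hamiltonians of Ref.~\cite{LS} couple spin $j$ to spin $j+r$ with strength $r^{-\alpha}$ for $1\le r\le N/2$. Antipodal pairs occur twice. Take $\alpha=1$, the value tested there, with $\Delta=0$ and no alternating field. Then $(J_1,J_2,J_3)=(1,\frac12,\frac23)$, and the predicted threshold is $\frac{11}{6}\sqrt{1+\gamma^2}$.

The characteristic polynomial of $6\mathsf h$ is $X^3-6X^2-181X-450$. Its roots lie in $(-9,-8)$, $(-3,-2)$ and $(17,18)$. It has no integer root, so it is irreducible over $\mathbb Q$. Its Galois group therefore permutes the three unordered pairs of roots transitively.

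Conjugation by $\operatorname{diag}(1,1,\sqrt2)$ makes both $\mathsf h$ and $\mathsf p$ rational. Let $\Pi_x$ denote the eigenprojections of $\mathsf h$. If the squared amplitude $\operatorname{tr}(\Pi_x\mathsf p\Pi_y\mathsf p)$ vanished for one pair $x\ne y$, it would vanish for all three pairs. Then $\mathsf p$ would commute with $\mathsf h$. However, $[\mathsf h,\mathsf p]_{12}=J_2^2-J_1^2\ne0$.

The outer roots thus give a resonance at
\begin{equation}
\lambda_0>\frac{17+8}{12}>\frac{11}{6}.
\end{equation}
The proof of Lemma~\ref{lem:seed} applies unchanged, so the prediction fails for small $\gamma\ne0$. By continuity, the violation survives a small $\Delta$ or a small alternating field. The proposed sufficient condition therefore fails for both long-range models of Ref.~\cite{LS}.

\section{Conclusion}
\label{sec:conclusion}

We showed that, within the $iXYZ$ family, the factorization surface guarantees a real spectrum only at the free-fermion point. For almost all couplings, the true threshold is half the many-body bandwidth, up to a bounded error. Its leading term does not depend on $\gamma$. Below the threshold, broken windows recur with bounded spacing, so the unbroken phase contains no field interval longer than a fixed constant there.

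Several questions remain open. At finite $\gamma$, our lower bounds exclude a measure-zero set of couplings, which contains all rational pairs. We do not bound the widths of the windows from below, so we do not decide whether they merge as $N\to\infty$. For long-range interactions, we have given a counterexample but no asymptotic law. Finally, our results concern the full spectrum. They leave open whether the ground state alone has a transition near $\lambda^s$, which may be what the dynamical signatures of Ref.~\cite{Agarwal} detect.

\end{document}
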